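# Spatial permutations and the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give a permutation $\pi$ of a set of points the weight $\prod_x w(x,\pi(x))$, where $w$ is symmetric. The main example is $w(x,y)=e^{-\alpha|x-y|^2}$ on a subset of $\mathbb R^d$. We show that the finite-volume measures are tight, and that an infinite-volume Gibbs measure exists, on every countable set for which the rows of $w$ are summable. This settles a problem of Betz and Ueltschi. For lattices, Poisson processes and other stationary point sets, we show that the finite-volume measures converge to a single Gibbs measure at all but a vanishing fraction of locations, and that the pressure is continuously differentiable. There is no restriction on dimension, density or temperature. The proofs rest on an inequality for the minors of a symmetric permanent.

## 1. Introduction

Random permutations in which each point prefers to be mapped to a nearby point go back to Feynman's work on the Bose gas [7]. Given a locally finite set $X\subset\mathbb R^d$ and a finite $\Lambda\subset X$, one chooses a permutation of $\Lambda$ with probability proportional to
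$$\exp\Big(-\alpha\sum_{x\in\Lambda}|\pi(x)-x|^2\Big).$$
It is not clear that these measures have any limit as $\Lambda$ grows. The jumps are coupled by the requirement that $\pi$ be a bijection, and the image of a point might escape to infinity.

Fichtner [8] ruled this out at low density or high temperature. Betz and Ueltschi [4, Section 3] gave a criterion for a subsequential limit to be a measure on permutations. They verified it for jumps of bounded range and left it open for other weights, including the Gaussian. They also expected convergence without subsequences when $X$ is a lattice or a sample of a stationary point process.

Biskup and Richthammer [5] solved both problems in dimension one, and noted that their method does not give even existence when $d\ge2$. Betz [3] proved tightness for lattices with periodic boundary conditions. His proof uses translation invariance and leaves uniqueness of the limit open. The lattice model with $\alpha$ large is treated in [2]. For Poisson points, Armendáriz, Ferrari and Frevenza [1] construct a Gibbs measure when the density is small and $\alpha$ is large.

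We prove tightness for arbitrary point sets, assuming only that the weights are symmetric and summable. For stationary point sets we prove that the limit exists at every density and temperature. With periodic boundary conditions, on the lattice or on Poisson points, this is convergence near the origin. With the boundary condition above, it is convergence near all but a vanishing fraction of the sites of a box. We do not prove it near a prescribed site, and we return to this in Section 7.

The main tool is a bound on permanental minors, proved by superimposing two matchings and recoloring alternating paths. Kenyon, Randall and Sinclair [10] used this technique for lattice dimers. For one deleted row and column of a symmetric $0$–$1$ matrix with unit diagonal, the bound is due to McNew [12, Lemma 4.1], with a better constant and by an argument he credits to Petrov. For positive semidefinite weights it also follows from the Cauchy–Schwarz inequality of Marcus and Newman [11]. Our uniqueness proof uses Sheffield's cluster swapping [13], in the form developed for dimers by Chandgotia, Sheffield and Wolfram [6].

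## 2. Notation and statement of results

Let $X$ be countable, and let $w:X\times X\to(0,\infty)$ be symmetric with $w(x,x)=1$. We call a pair $(x,y)$ an *arrow* and identify a bijection with its set of arrows. For a finite set of arrows $\zeta$, let $w(\zeta)$ be the product of their weights.

For finite $L,R\subset X$ of equal size, let $M(L,R)$ be the set of bijections $L\to R$, and put
$$Z(L,R)=\sum_{\zeta\in M(L,R)}w(\zeta),\qquad Z_\Lambda=Z(\Lambda,\Lambda).$$
Then $Z_\Lambda\ge1$, and $Z_{\Lambda\cup\Lambda'}\ge Z_\Lambda Z_{\Lambda'}$ for disjoint sets. The measure $P_\Lambda$ gives a permutation $\pi$ of $\Lambda$ probability $w(\pi)/Z_\Lambda$. We extend $\pi$ by the identity outside $\Lambda$.

**Theorem 2.1.** *Let $S,T$ be subsets of equal size of a finite set $\Lambda$. Then $Z(\Lambda\setminus S,\Lambda\setminus T)\le Z_{\Lambda\setminus(S\cap T)}$. Consequently, for every $\zeta\in M(S,T)$,*
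$$P_\Lambda(\zeta\subset\pi)\le \frac{w(\zeta)}{Z_{S\cap T}}\le w(\zeta).$$

Give the permutations of $X$ the topology of pointwise convergence of $\pi$ and $\pi^{-1}$. For finite $W\subset X$, let $\gamma_W(\cdot\mid\eta)$ be the law on permutations $\pi$ having the same arrows as $\eta$ outside $W^2=W\times W$, with probabilities proportional to $w(\pi\cap W^2)$. As in [5], a *Gibbs measure* is a probability measure $\mu$ invariant under every $\gamma_W$. Equivalently,
$$w(\zeta')\,\mu(\zeta\subset\pi)=w(\zeta)\,\mu(\zeta'\subset\pi)\quad\text{for all }S,T\text{ and }\zeta,\zeta'\in M(S,T).\tag{1}$$
Indeed, by adjoining further arrows to both $\zeta$ and $\zeta'$, we see that (1) says the following: replacing $\zeta$ by $\zeta'$ multiplies the measure of every event contained in $\{\zeta\subset\pi\}$ by $w(\zeta')/w(\zeta)$.

**Theorem 2.2.** *Suppose $\sum_y w(x,y)<\infty$ for every $x$. Then the measures $P_\Lambda$ are tight, and every limit point as $\Lambda\uparrow X$ is a Gibbs measure.*

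For Gaussian weights this applies, for all $\alpha>0$, to every set with $e^{o(r^2)}$ points in the ball of radius $r$.

To treat lattices and point processes together, we label points by cells. An *environment* $\omega$ consists of a set $X=\{(u,i):u\in\mathbb Z^d,\ 1\le i\le n_u\}$, with each $n_u$ finite, and weights $w$ on $X$ as above. Environments carry the product topology. Permutations of $X$ are extended by the identity to $\mathbb Z^d\times\mathbb N$. Write $X(Q)$ for the points whose cell lies in $Q$, and put $X_0=X(\{0\})$ and $Q_n=\mathbb Z^d\cap[-n,n)^d$.

A *stationary environment* is a random, almost surely nonempty environment whose law is invariant under the shifts of $\mathbb Z^d$ and satisfies
$$\mathbb E\sum_{x\in X_0}\sum_{y\in X}w(x,y)<\infty.\tag{2}$$
A point process in $\mathbb R^d$ is put in this form by ordering the points of each unit cube lexicographically. For Gaussian weights, (2) holds whenever $\mathbb E n_0^2<\infty$. For a Poisson process it holds for $w(x,y)=e^{-V(x-y)}$ whenever $V$ is even, $V(0)=0$ and $e^{-V}$ is integrable.

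Let $\|\nu-\nu'\|_{u,r}$ be the total variation distance between the laws of $(\pi(x),\pi^{-1}(x))_{x\in X(u+Q_r)}$ under $\nu$ and $\nu'$.

**Theorem 2.3.** *In every stationary environment there is a Gibbs measure $\mu_\omega$, depending measurably and shift-covariantly on $\omega$, such that almost surely, for every $r$,*
$$\lim_{n\to\infty}\ \sup_{\Lambda\supset X(Q_n)}\ \frac1{|Q_n|}\sum_{u\in Q_n}\|P_\Lambda-\mu_\omega\|_{u,r}=0 .$$

On a torus no averaging is needed, and the limit is the same.

**Theorem 2.4.** *Let $X$ be $\mathbb Z^d$ or a homogeneous Poisson process, with Gaussian weights and any $\alpha>0$. Define $P_n^{\rm per}$ on $X\cap[-n,n)^d$ using the torus distance. Then $\|P^{\rm per}_n-\mu_\omega\|_{0,r}\to0$ in probability for every $r$.*

**Corollary 2.5.** *(a) In a stationary environment, for each $k$, the $P_{X(Q_n)}$-expected number of points in cycles of length $k$, divided by $|Q_n|$, converges almost surely.*

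*(b) For Gaussian weights on a stationary point process with $\mathbb En_0^2<\infty$, the pressure $\psi(\alpha)=\lim_n|Q_n|^{-1}\,\mathbb E\log Z_{X(Q_n)}$ exists and is continuously differentiable on $(0,\infty)$.*

Thus the model has no first-order transition in the temperature.

## 3. Existence of Gibbs measures

Existence follows quickly from Theorem 2.1, so we give this application first.

*Proof of Theorem 2.2.* We have $P_\Lambda(\pi(x)=y)\le w(x,y)$ for all $x,y$; this is trivial if either point lies outside $\Lambda$. Enumerate $X=\{x_1,x_2,\dots\}$ and choose finite sets $F_j$ with $\sum_{y\notin F_j}w(x_j,y)<\varepsilon2^{-j-1}$. The permutations with $\pi(x_j),\pi^{-1}(x_j)\in F_j$ for all $j$ form a compact set, which has probability at least $1-\varepsilon$ under every $P_\Lambda$. This proves tightness.

The events $\{\zeta\subset\pi\}$ are open and closed, and $P_\Lambda$ satisfies (1) once $S\cup T\subset\Lambda$. So every limit point satisfies (1). ∎

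Write $\bar\mu$ for the image of $\mu$ under $\pi\mapsto\pi^{-1}$. Let $\mathcal K(\omega)$ be the set of Gibbs measures with $\bar\mu=\mu$ and
$$\mu(\zeta\subset\pi)\le w(\zeta)/Z_{S\cap T}\quad\text{for all }S,T\text{ and }\zeta\in M(S,T).\tag{3}$$
This set is closed under mixtures and contains all the limit points above.

We will use the following standard facts; see [9, Chapter 7] and [5, Section 2]. The *tail* is the intersection, over finite $W$, of the $\sigma$-fields generated by the arrows outside $W^2$. A Gibbs measure is *extremal* if it is trivial on the tail.

* If $\pi$ is sampled from a Gibbs measure, then $\gamma_W(\cdot\mid\pi)$ converges almost surely, along any fixed sequence $W\uparrow X$, to the conditional law $A$ of $\pi$ given the tail. This *component* $A$ is an extremal Gibbs measure, and given $A$ the law of $\pi$ is $A$.
* A product of two extremal measures has trivial joint tail. Hence any fixed event is asymptotically uncorrelated with events depending on arrows outside $W^2$, as $W\uparrow X$.
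* Since $w>0$, a property that holds almost surely under a Gibbs measure almost surely survives every change of finitely many arrows. The same is true for any law on pairs that is invariant under all $\gamma_W\otimes\gamma_W$.

## 4. Alternating paths

Take two copies $x^-,x^+$ of each point, and draw the arrow $(x,y)$ as the edge $x^-y^+$ of a bipartite graph. Bijections become matchings. We write $\sigma+\tau$ for the multigraph obtained by superimposing two matchings. When colors are needed, the first matching is blue and the second is red.

**Lemma 4.1.** *Let $L,R$ be finite sets of equal size, and let $S,T\subset L\cap R$ be disjoint and of equal size. There is an injection*
$$M(L\setminus S,R\setminus T)\times M(L\setminus T,R\setminus S)\to M(L,R)^2,\qquad(\sigma,\tau)\mapsto(\rho,\rho'),$$
*such that $\rho+\rho'$ consists of $\sigma+\tau$ and the arrows $(x,x)$ for $x\in S\cup T$.*

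*Proof.* In $\sigma+\tau$, each vertex of $S^-\cup T^+$ has a single red edge, and each vertex of $T^-\cup S^+$ has a single blue edge. Every other vertex has one edge of each color. So the components are alternating cycles (including doubled edges) and alternating paths between the exceptional vertices.

Add the edges $x^-x^+$ for $x\in S\cup T$. None was present before, since the edges at $x^-$ and $x^+$ have different colors. Now every vertex has degree two, so the paths have been joined into new cycles. These are even because the graph is bipartite. Keep the colors on the old cycles, and color each new cycle alternately by any fixed rule. The two color classes are $\rho$ and $\rho'$.

To recover $(\sigma,\tau)$, delete the added edges. The remaining cycles have their original colors, and the coloring of each path is determined by either endpoint. ∎

*Proof of Theorem 2.1.* Put $\Lambda'=\Lambda\setminus(S\cap T)$, and apply the lemma with $L=R=\Lambda'$ to the sets $S\setminus T$ and $T\setminus S$. The added arrows have weight one, so
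$$Z(\Lambda\setminus S,\Lambda\setminus T)\,Z(\Lambda\setminus T,\Lambda\setminus S)\le Z_{\Lambda'}^2 .$$
The two factors are equal because $w$ is symmetric. This is the first claim. The second follows from $P_\Lambda(\zeta\subset\pi)=w(\zeta)Z(\Lambda\setminus S,\Lambda\setminus T)/Z_\Lambda$ and $Z_\Lambda\ge Z_{\Lambda'}Z_{S\cap T}$. ∎

The injection leaves the uncolored graph unchanged away from $S\cup T$. This gives a second inequality.

**Lemma 4.2.** *Let $A$ be an extremal Gibbs measure and let $x\ne y$. Let $E$ be an event depending on the multiplicities of finitely many arrows, none having $x$ or $y$ as an endpoint. Then*
$$(A\otimes A)\big(\pi(x)=y,\ \pi'(y)=x,\ \pi+\pi'\in E\big)\le w(x,y)^2\,(A\otimes A)(\pi+\pi'\in E).$$

*Proof.* Fix $\eta$, take $W$ containing $x,y,\eta^{\pm1}(x),\eta^{\pm1}(y)$, and define $L,R$ by $\eta\cap W^2\in M(L,R)$. Then $x,y\in L\cap R$. Lemma 4.1 with $S=\{x\}$ and $T=\{y\}$ gives the inequality with $\gamma_W(\cdot\mid\eta)$ in place of $A$. For $A$-almost every $\eta$ these measures converge to $A$ as $W\uparrow X$. ∎

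If $\pi,\pi'$ are permutations of $X$, the components of $\pi+\pi'$ are finite alternating cycles and two-way infinite alternating paths. To *swap* a component is to exchange its two colors.

**Lemma 4.3.** *Let $C,D$ be Gibbs measures. Swapping all finite components that meet a given set of vertices preserves $C\otimes D$.*

*Proof.* If the set is finite, the map is an involution that changes finitely many arrows and preserves the product of the two weights. It preserves the measure by (1). The general case is a pointwise limit of this one. ∎

## 5. Uniqueness of stationary limits

This section proves the following proposition.

**Proposition 5.1.** *Let $\omega$ be a stationary environment. Let $\mu,\mu'\in\mathcal K(\omega)$ be random measures such that the law of $(\omega,\mu,\mu')$ is shift-invariant. Then $\mu=\mu'$ almost surely.*

Given $(\omega,\mu,\mu')$, sample $\pi$ from $\mu$ and $\pi'$ from $\mu'$ independently, and let $A,B$ be their components. Write $\mathcal E=(\omega,\mu,\mu',A,B)$. The law of $(\mathcal E,\pi,\pi')$ is shift-invariant, and given $\mathcal E$ the pair $(\pi,\pi')$ has law $A\otimes B$.

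Let $N\in\{0,1,\dots,\infty\}$ be the number of infinite paths in $\pi+\pi'$. This is half the number of ends of the graph, so it is unaffected by finite changes. Hence $N$ is almost surely a function of $\mathcal E$. We treat $N\ne1$ and $N=1$ separately.

### 5.1. Swapping infinite paths

Let $(\sigma,\sigma')$ be obtained from $(\pi,\pi')$ by swapping each infinite path independently with probability $1/2$. In [6, 13], statements like the next one come from a variational principle. Here we use Theorem 2.1.

**Lemma 5.2.** *Given $\mathcal E$, the law of $(\sigma,\sigma')$ is invariant under $\gamma_V\otimes\gamma_V$ for every finite $V$.*

*Proof.* It suffices to take $V=X(Q_r)$. Let $f$ be a function of $\mathcal E$ and of the arrows of the pair in $X(Q_{r'})^2$, where $r'\ge r$ and $|f|\le1$. Put $g=f-(\gamma_V\otimes\gamma_V)f$, which depends on the same arrows. We must show that $\mathbb E\,g(\sigma,\sigma')=0$.

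Let $W=X(Q_n)$, and let $\partial\pi$ be the set of arrows of $\pi$ with exactly one endpoint in $W$. For a possible value $\xi$ of $\partial\pi$, a *filling* is a compatible value of $\pi\cap W^2$. Let $Z(\xi)$ be the total weight of the fillings. Theorem 2.1 and (3) give
$$Z(\xi)\le Z_W,\qquad \mu(\partial\pi=\xi)\le w(\xi)Z(\xi)/Z_W .$$
Put $\kappa=\sum_{x\in W,\,y\in X\setminus W}w(x,y)$. Then
$$\int 2^{|\partial\pi|}\frac{Z_W}{Z(\partial\pi)}\,d\mu\le\sum_\xi 2^{|\xi|}w(\xi)\le e^{4\kappa},$$
and likewise for $\mu'$. By (2), $\mathbb E\kappa=o(|Q_n|)$. Jensen's inequality therefore shows that
$$J=2^{|\partial\pi|+|\partial\pi'|}\frac{Z_W^2}{Z(\partial\pi)Z(\partial\pi')}\ge1\quad\text{satisfies}\quad\mathbb E\log J=o(|Q_n|).\tag{4}$$

Place $k=\lfloor n/r'\rfloor^d$ disjoint translates of $Q_{r'}$ in $Q_n$. Let $g_i$ and $V_i$ be the corresponding translates of $g$ and $V$. Call a pair of fillings *bad* if $|\sum_i g_i|>\varepsilon k$.

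Fix $\mathcal E$ and any boundary values $\xi,\xi'$, and choose two fillings independently in proportion to their weights. Given all arrows outside $\bigcup_i V_i^2$, the $g_i$ are independent, centered and bounded by $2$. By Hoeffding's inequality, the bad pairs have total weight at most
$$2e^{-\varepsilon^2k/8}Z(\xi)Z(\xi')\le2e^{-\varepsilon^2k/8}Z_W^2.\tag{5}$$

Now condition on $\mathcal E$ and on the arrows of $\pi,\pi'$ outside $W^2$. Let $s$ be the set of edges of $\partial\pi+\partial\pi'$ that are recolored in passing to $(\sigma,\sigma')$. It has at most $2^{|\partial\pi|+|\partial\pi'|}$ possible values, and it determines $\partial\sigma$ and $\partial\sigma'$.

Inside $W^2$, the recolored edges are exactly the paths attached to edges of $s$. So for each $s$, the passage from the old pair of fillings to the new one is injective and preserves weight. Summing (5) over $s$, the conditional probability that the new pair is bad is at most $2Je^{-\varepsilon^2k/8}$.

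By (4), it follows that $k^{-1}\sum_i g_i(\sigma,\sigma')\to0$ in probability. The terms are bounded and, by stationarity, all have the same expectation. That expectation is therefore zero. ∎

### 5.2. No infinite path, or several

The next proof splices two paths with different long-run averages, as is done with slopes in [6].

**Lemma 5.3.** *Almost surely, if $N\neq1$ then $A=B$.*

*Proof.* Fix a finite set $F$ of arrows on $\mathbb Z^d\times\mathbb N$, and an arrow $e\in F$ starting at $x_0=(0,i)$. For rational $t\in(0,1]^F$ write $t^\pi=\prod_{e'\in F\cap\pi}t_{e'}$. Let $a(t)$ and $b(t)$ be the means of $t^\pi$ under $A$ and $B$. Put
$$h(x_0)=\chi\cdot(\mathbf 1_{e\in\pi}-\mathbf 1_{e\in\pi'})\,t^\pi t^{\pi'},\qquad \chi=\mathbf 1_{N\ne1}\operatorname{sign}(b\,\partial_ea-a\,\partial_eb),$$
where $\partial_e=\partial/\partial t_e$ and $\chi$ is regarded as a function of $\mathcal E$. Then
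$$\mathbb E\,h(x_0)=t_e\,\mathbb E\big[\mathbf 1_{N\ne1}\,|b\,\partial_ea-a\,\partial_eb|\big].\tag{6}$$
Define $h$ at the points $(u,i)$ by translation, and let it vanish at points with other labels. Swapping the component of $x^-$ changes the sign of $h(x)$, while swapping other components has no effect on it. By Lemma 4.3, the event that $x_0^-$ lies in a finite component contributes zero to $\mathbb E\,h(x_0)$.

The components of $\pi+\pi'$ correspond to the orbits of $\varphi=\pi'^{-1}\circ\pi$. Consider the finite measure on rooted configurations obtained by summing over roots in $X_0$. Since $\varphi$ is a covariant bijection, stationarity shows that this measure is preserved by moving the root from $x$ to $\varphi(x)$ and recentering. By Birkhoff's theorem, almost surely the forward and backward averages of $h$ along each infinite orbit $O$ exist and agree. Call their value $\bar h(O)$. Moreover, the infinite orbits contribute zero to $\mathbb E\,h(x_0)$ if all these averages vanish.

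Birkhoff's theorem also applies to $(\sigma,\sigma')$. There the average along $O$ is $-\bar h(O)$ if $O$ was swapped, and $\bar h(O)$ otherwise.

Suppose two infinite orbits for $(\sigma,\sigma')$ have different averages. Choose $x$ in one and $y$ in the other, and replace $\sigma$ by $\sigma\circ(x\,y)$. This changes $h$ at finitely many points. It also creates an orbit consisting of the past of $x$ followed by the future of $y$, whose forward and backward averages differ. By Lemma 5.2, almost surely no finite change has this effect.

Hence any two distinct infinite orbits satisfy $\pm\bar h(O_1)=\pm\bar h(O_2)$ for all four choices of sign. So every $\bar h(O)$ vanishes when $N\ge2$. When $N=0$ there are no such orbits, and when $N=1$ we have $h=0$. Thus (6) is zero.

By translation, almost surely on $\{N\ne1\}$ we have $b\,\partial_ea=a\,\partial_eb$ for all $F$ and all $e\in F$. So $a/b$ is constant, and it equals $1$ at $t=(1,\dots,1)$. These polynomials determine the measures, so $A=B$. ∎

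### 5.3. A single infinite path

Let $\mathcal B$ be the shift-invariant event $\{B\notin\{A,\bar A\}\}$. Since $\mu'$ is invariant under inversion, Lemma 5.3 also applies to $(\pi,\pi'^{-1})$. So on $\mathcal B$ there is exactly one infinite path under both $A\otimes B$ and $A\otimes\bar B$.

We will swap a finite stretch of this path. That places a region resembling $B$ inside a sample of $A$ at bounded cost, which Lemma 4.2 forbids. We first check that such regions can be detected without colors. Write $C*D$ for the law of the uncolored graph $\pi+\pi'$ under $C\otimes D$.

**Lemma 5.4.** *Almost surely on $\mathcal B$, for every $\varepsilon>0$ there are events $E,E'$ depending on finitely many arrows such that*
$$(A*A)(E)\le\varepsilon,\quad (B*\bar B)(E)\ge1-\varepsilon,\quad (B*B)(E')\le\varepsilon,\quad (A*\bar A)(E')\ge1-\varepsilon.\tag{7}$$

*Proof.* Suppose $A*A=B*\bar B$. Then the generating polynomials above satisfy $a^2=b\bar b$ for every $F$, where $\bar b$ is the polynomial of $\bar B$. Each has degree at most one in every variable, and so is squarefree. Unique factorization gives $a=b$, and hence $A=B$.

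So on $\mathcal B$ there are a rational $\delta>0$ and an event $G$, depending on finitely many arrows, with $(B*\bar B)(G)>(A*A)(G)+\delta$. By Poincaré recurrence, almost surely the same inequality holds for infinitely many translates of $G$.

By tail triviality we may select such translates $G_1,G_2,\dots$ whose covariances satisfy $|\operatorname{Cov}(G_i,G_j)|\le2^{-j}$ for $i<j$, under both laws. The fraction of $G_1,\dots,G_k$ that occur has variance $O(1/k)$ under both laws, and its two means differ by more than $\delta$. Chebyshev's inequality gives $E$. Exchanging $A$ and $B$ gives $E'$. ∎

**Lemma 5.5.** *The event $\mathcal B$ has probability zero.*

*Proof.* Suppose $q=\mathbb P(\mathcal B)>0$. Call $x$ *marked* if $x^-x^+$ is a blue edge of the infinite path. Direct the path so that blue edges go from $-$ to $+$. This gives a linear order $\prec$ on the marked points.

Any $x$ can be made marked by a finite change. First compose $\pi$ with a transposition so that $\pi(x)=x$. If the orbit of $x$ is then finite, replace $\pi'$ by $\pi'\circ(x\,z)$ with $z$ in the infinite orbit, which merges the two orbits. So on $\mathcal B$ every point is marked with positive probability under both $A\otimes B$ and $A\otimes\bar B$.

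*Choice of constants.* For $u\in\mathbb Z^d$, let $x_u$ be the first point of the nonempty cell nearest to $u$, with ties broken lexicographically. Choose $p>0$ so that, outside a subset of $\mathcal B$ of probability at most $q/20$, the point $x_u$ is marked with probability at least $p$ under both product measures. Put
$$m=\lceil20/p^2\rceil,\qquad c=\frac{p^2}{4m^3},\qquad K=\frac{10m^2}{q},\qquad \varepsilon=\frac{c^2}{8(K^2+1)}.$$
Given $\ell<r$, let $\Delta_u=X(u+Q_\ell)^2$. Call $u$ *good* if the following hold.

1. We have $x_u\in X(u+Q_\ell)$, and $x_u$ is marked with probability at least $p$ under both product measures.
2. There are events $E,E'$ satisfying (7) that depend only on arrows in $\Delta_u$.
3. Under both product measures, with probability at least $1-\varepsilon$, all edges of the infinite path in $\Delta_u$ lie on one subpath contained in $X(u+Q_r)^2$.

Taking first $\ell$ and then $r$ large, we have $\mathbb P(\mathcal B,\ u\text{ is not good})\le q/10$. Fix $m$ sites $u$ whose cubes $u+Q_r$ are disjoint. The probability that $\mathcal B$ holds and more than half of these sites fail to be good is at most $q/5$.

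The points $x_u$ depend only on $\omega$, and $A,B$ have conditional means $\mu,\mu'$. So (3) and Markov's inequality show that, except with probability $2m^2/K=q/5$,
$$A(\pi(x)=y)\le Kw(x,y),\qquad B(\pi(x)=y)\le Kw(x,y)\tag{8}$$
for all $x,y$ among these points. Fix a value of $\mathcal E$ in $\mathcal B$ for which (8) holds and at least $m/2$ sites are good. By symmetry of $w$, (8) also holds for $\bar A$ and $\bar B$.

*Three points in order.* Take independent samples from $A\otimes B$ and $A\otimes\bar B$. For each good $u$, the point $x_u$ is marked in both with probability at least $p^2$. So with probability at least $p^2/2$, at least $p^2m/4\ge5$ such points are marked in both. By the Erdős–Szekeres theorem, three of them appear in the same order, or in opposite orders, on the two paths.

There are at most $2m^3$ possibilities. Hence there are distinct points $x,y,z$ belonging to good sites such that $(A\otimes B)(x\prec z\prec y)\ge c$, and
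$$(A\otimes\bar B)(y\prec z\prec x)\ge c\qquad\text{or}\qquad(A\otimes\bar B)(x\prec z\prec y)\ge c.\tag{9}$$
Let $u$ be the site of $z$, and put $\Delta=\Delta_u$ and $w=w(x,y)$. Write $H(C,D;x,y)$ for the statement that some measure $\lambda$ on subsets of $\Delta$, of total mass at least $c/2$, satisfies
$$\lambda\le D(\pi\cap\Delta\in\cdot)\qquad\text{and}\qquad\lambda\le\frac Kw\,C\big(\pi(x)=y,\ \pi\cap\Delta\in\cdot\big).$$
By inversion, $H(C,D;x,y)$ is equivalent to $H(\bar C,\bar D;y,x)$.

*Swapping a finite stretch.* Let $(C,D)$ be $(A,B)$ or $(A,\bar B)$. We claim that
$$(C\otimes D)(x\prec z\prec y)\ge c\quad\text{implies}\quad H(C,D;x,y)\ \text{ and }\ H(D,C;y,x),\tag{10}$$
and likewise with $x$ and $y$ exchanged.

Let $\mathcal C$ be the event that $x\prec z\prec y$ and the subpath in condition 3 exists. Its probability is at least $c-\varepsilon\ge c/2$. That subpath contains $z^-z^+$ but neither $x^-x^+$ nor $y^-y^+$. So it lies on the stretch of the path from $x^+$ to $y^-$, which begins and ends with red edges.

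On $\mathcal C$, delete the blue edges $x^-x^+$ and $y^-y^+$, and exchange the colors on this stretch. Then add a blue edge $x^-y^+$ and a red edge $y^-x^+$. The result is a pair of permutations $(\tau,\tau')$ with $\tau(x)=y$ and $\tau'(y)=x$.

This map is injective, because after the two new edges are removed the stretch is the component of $x^+$. It changes finitely many arrows and multiplies the weight by $w^2$. By (1), it multiplies $C\otimes D$-measure by $w^2$.

On $\Delta$, the pair $(\tau,\tau')$ agrees with the pair obtained by swapping the whole infinite path. The latter has law $D\otimes C$ by Lemma 4.3, since it is also obtained by swapping all finite components and then exchanging the two permutations.

Let $\lambda$ be the law of $\tau\cap\Delta$ restricted to $\mathcal C$. It has mass at least $c/2$, and we have just seen that $\lambda\le D(\pi\cap\Delta\in\cdot)$. Also
$$w^2\lambda\le C\big(\pi(x)=y,\ \pi\cap\Delta\in\cdot\big)\,D(\pi(y)=x),$$
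and the last factor is at most $Kw$ by (8). This proves $H(C,D;x,y)$. Using $\tau'$ in place of $\tau$ proves $H(D,C;y,x)$.

*The contradiction.* By (10) we have $H(A,B;x,y)$ and $H(B,A;y,x)$.

In the first case of (9) we also have $H(A,\bar B;y,x)$. Let $\lambda_1$ and $\lambda_2$ be the measures given by $H(A,B;x,y)$ and $H(A,\bar B;y,x)$. By (7) and Lemma 4.2,
$$\frac{c^2}4-\varepsilon\le(\lambda_1*\lambda_2)(E)\le\frac{K^2}{w^2}(A\otimes A)\big(\pi(x)=y,\ \pi'(y)=x,\ \pi+\pi'\in E\big)\le K^2\varepsilon .$$
This contradicts the choice of $\varepsilon$.

In the second case we have $H(\bar B,A;y,x)$, and hence $H(B,\bar A;x,y)$. Combining this with $H(B,A;y,x)$ gives the same contradiction, with $B$ and $E'$ in place of $A$ and $E$. ∎

*Proof of Proposition 5.1.* Condition on $(\omega,\mu,\mu')$. Then $A$ and $B$ are independent, and $B\in\{A,\bar A\}$ almost surely. So for almost every value of $A$, the mean $\mu'$ of $B$ is a convex combination of $A$ and $\bar A$. Since $\mu'$ is invariant under inversion, $\mu'=(A+\bar A)/2$. Averaging over $A$ gives $\mu'=(\mu+\bar\mu)/2=\mu$. ∎

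## 6. Asymptotic results

*Proof of Theorem 2.3.* Let $\Lambda_n\supset X(Q_n)$ be finite sets depending measurably on $\omega$. Shift the pair $(\omega,P_{\Lambda_n})$ so that an independent uniform site of $Q_n$ moves to the origin. The shifted environment has the law of $\omega$, so the bound $P_\Lambda(\pi(x)=y)\le w(x,y)$ makes the laws of these pairs tight.

Let $(\omega,\mu)$ be a subsequential limit in law. It is shift-invariant. The relation $\mu\in\mathcal K(\omega)$ consists of countably many closed conditions, each involving finitely many points. By Theorem 2.1, each holds for the shifted pair with probability tending to one. Hence $\mu\in\mathcal K(\omega)$ almost surely.

For one such limit put $\mu_\omega=\mathbb E[\mu\mid\omega]$. This is covariant and lies in $\mathcal K(\omega)$. Proposition 5.1 now gives
$$\text{if }(\omega,\mu)\text{ is shift-invariant and }\mu\in\mathcal K(\omega),\text{ then }\mu=\mu_\omega\text{ almost surely.}\tag{11}$$

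For any choice of the $\Lambda_n$, consider the shifted triples $(\omega,P_{\Lambda_n},\mu_\omega)$. The joint law of the first and third coordinates does not depend on $n$. By (11), the triples therefore converge in law to $(\omega,\mu_\omega,\mu_\omega)$. The distance $\|\cdot\|_{0,r}$ is a bounded continuous function of the triple, since weak convergence on a countable discrete set implies convergence in total variation.

Let $\delta_n$ be the supremum in the theorem. Choosing $\Lambda_n$ to attain it within $1/n$, we conclude that $\mathbb E\delta_n\to0$.

Finally, fix $j$ and tile all but a fraction $O(j/n)$ of $Q_n$ by translates of $Q_j$ along $2j\mathbb Z^d$. A set containing $X(Q_n)$ contains the points of every tile. So $\delta_n$ is at most the average of the corresponding translates of $\delta_j$, plus $O(j/n)$. The ergodic theorem gives $\mathbb E\limsup_n\delta_n\le\mathbb E\delta_j$, and we let $j\to\infty$. ∎

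*Proof of Theorem 2.4.* Theorem 2.1 applies to the torus weights. The expected total weight of arrows from $X_0$ of torus length greater than $\rho$ is bounded by a Gaussian tail in $\rho$, uniformly in $n$. So the laws of $(\omega,P_n^{\rm per})$ are tight.

On any fixed finite set of points the torus weights eventually equal $w$. Hence every limit $(\omega,\mu)$ has $\mu\in\mathcal K(\omega)$. The joint law of the points on the torus and $P_n^{\rm per}$ is invariant under shifts modulo $2n$. On a fixed finite set of cells, each such shift eventually agrees with the ordinary one, so the limit is shift-invariant. By (11), $(\omega,P_n^{\rm per},\mu_\omega)$ converges in law to $(\omega,\mu_\omega,\mu_\omega)$. ∎

*Proof of Corollary 2.5.* (a) First count only the points in cells $u$ with $n_u\le r$ whose cycle lies in $X(u+Q_r)$. By Theorem 2.3 and the ergodic theorem, their expected density converges almost surely.

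Every omitted point either lies in a cell with $n_u>r$, or lies on a $k$-cycle containing a jump between cells at distance at least $r/k$. By Theorem 2.1, the expected number of such jumps is at most the total weight of the arrows of this length starting in $X(Q_n)$. By (2) and the ergodic theorem, the upper density of omitted points tends to zero almost surely as $r\to\infty$.

(b) The limit $\psi$ exists because $\log Z_\Lambda$ is superadditive and $0\le\log Z_\Lambda\le\sum_{x,y\in\Lambda}w(x,y)$. The derivative of $-\log Z_\Lambda$ in $\alpha$ is $\sum_{x,y}|x-y|^2P_\Lambda(\pi(x)=y)$. Each term is at most $|x-y|^2e^{-\alpha|x-y|^2}$. The sum of these bounds over $x\in X_0$ and $y\in X$ has finite expectation, locally uniformly in $\alpha$. Theorem 2.3 and dominated convergence give
$$\psi(\alpha_1)-\psi(\alpha_2)=\int_{\alpha_1}^{\alpha_2}U(\alpha)\,d\alpha,\qquad U(\alpha)=\mathbb E\sum_{x\in X_0}\sum_{y\in X}|x-y|^2\mu^\alpha_\omega(\pi(x)=y),$$
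where $\mu_\omega^\alpha$ is the limit measure at parameter $\alpha$.

If $\alpha_j\to\alpha>0$, the pairs $(\omega,\mu_\omega^{\alpha_j})$ are tight by (3). Every limit is shift-invariant and lies in the class $\mathcal K$ for the parameter $\alpha$. Applying (11) as before, $\mu_\omega^{\alpha_j}\to\mu_\omega^\alpha$ in probability. The same domination shows that $U$ is continuous, so $\psi$ is continuously differentiable. ∎

## 7. Final remarks on Theorems 2.1 and 2.3

The bound $P_\Lambda(\zeta\subset\pi)\le w(\zeta)$ is sharp in general. On two points joined by weight $w$, the transposition has weight $w^2$ and probability $w^2/(1+w^2)$, and $w$ may be arbitrarily small. Symmetry is needed: if $w(x,y)=1/w(y,x)$, the transposition has probability $1/2$ however small $w(x,y)$ is. Some decay is also needed in Theorem 2.2, since there is no Gibbs measure for $w\equiv1$ on an infinite set [5, Lemma 2.9].

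Theorem 2.3 allows an exceptional set of sites of vanishing density. Our uniqueness argument needs a shift-invariant limit, so it does not show that the center of a box avoids this set.

**Question 7.1.** For Gaussian weights on a Poisson process with $d\ge2$, does $\|P_{X(Q_n)}-\mu_\omega\|_{0,r}$ tend to zero for every $\alpha$ and $r$?

The proof of Proposition 5.1 shows that $\mu_\omega=(A+\bar A)/2$ for an extremal Gibbs measure $A$. In particular, every tail event invariant under inversion has probability $0$ or $1$.

**Question 7.2.** Is $\mu_\omega$ always extremal?
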